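\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Heavy-traffic limits for the bulk service queue\\ without saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the heavy-traffic formula for the mean congestion in a
bulk service queue with many sources, Theorem~2.1 of Mathijsen's thesis
\emph{Asymptotic dimensioning of stochastic service systems}. The original
proof applies a non-standard saddle point method to a Pollaczek contour
integral. We instead insert one elementary estimate for sums of independent
random variables into Kac's series for the mean maximum of a random walk. The
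argument needs four moments rather than an exponential moment, sharpens the
error term in extreme heavy traffic, and yields the first correction term in
closed form.
\end{abstract}

\section{Introduction \& motivation}

Suppose that $n$ independent sources, each with mean demand $\mu$ and variance
$\sigma^2$ per period, share a server that clears $s$ units of work per period.
Let the utilization be $1-\gamma/s^\eta$, and let $\mu_Q$ be the mean stationary
congestion. The main theorem of Mathijsen on these scaling regimes
\cite[Thm.~2.1]{thesis}, obtained with Janssen and van Leeuwaarden \cite{JLM},
states that as $s\to\infty$,
\begin{equation}\label{eq:source}
\mu_Q=L(s)\,\bigl(1+O(s^{-\min(1,\eta)})\bigr),
\qquad
L(s):=\frac{2\sigma}{\pi}\sqrt{\frac{s}{2\mu}}\;G_0(d(s)),
\end{equation}
where
\begin{equation}\label{eq:G0}
G_0(b):=\int_0^\infty\frac{t^2}{b^2+t^2}\,
\frac{\ee^{-b^2-t^2}}{1-\ee^{-b^2-t^2}}\,\dd t,
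\qquad
d^2(s):=\frac{\gamma^2\mu}{2\sigma^2}\,s^{1-2\eta}.
\end{equation}
The printed statement does not restrict $\eta$. Its proof and the text that
introduces it claim \eqref{eq:source} for $\eta\ge1/2$, and an exponentially
small upper bound on $\mu_Q$ for $\eta<1/2$. We prove both assertions. We also
show that \eqref{eq:source} itself fails in general for each $\eta\in(0,1/2)$,
so that the case distinction is necessary.

\medskip\noindent\textbf{The saddle point proof.}
The proof in \cite{thesis,JLM} expresses the generating function of the queue
in terms of $s-1$ complex roots, and converts this into Pollaczek's contour
integral by integrating around a branch cut. In heavy traffic the saddle point
of the integrand merges with a pole. To deal with this, a path of steepest
descent is constructed by Lagrange inversion, uniformly in $s$, following
de~Bruijn \cite[Sec.~5.12]{deBruijn}. The contour is deformed to that path, and
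the factors of the new integrand are expanded one by one. We know of no other
proof of \eqref{eq:source}. Later work on traffic-light queues \cite{BJLT}
reuses this one.

\medskip\noindent\textbf{A term-by-term proof.}
We need none of these steps. Our starting point is Kac's formula
$\mu_Q=\sum_k\E[S_k^+]/k$, where $S_k$ is the net input over $k$ periods.
Replacing each $S_k$ by a normal variable gives the integral $G_0$. This
replacement costs $O(1)$ per term, a bound that cannot be summed against $1/k$.
However, the error splits into an explicit skewness term and a remainder of
order $(kn)^{-1/2}$. The skewness terms are summed by comparison with the
integral of the normal density, and the remainders are summed because
$\sum_k k^{-3/2}<\infty$. Neither bound involves the drift. This is why the
merging of saddle point and pole leaves no trace in the proof.

\medskip\noindent\textbf{Connections to the literature.}
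The series for the mean maximum is due to Kac \cite{Kac}, and it also follows
from Spitzer's identity \cite{Spitzer}. Passing to the limit term by term in
such series gives convergence to the Gaussian random walk under square-root
scaling, without a rate; see Sigman \& Whitt \cite{SW} and the appendix of
\cite[Ch.~3]{thesis}. The work closest to ours in method is that of Janssen,
van Leeuwaarden \& Zwart \cite{JLZ}, who refine this limit for the $M/D/s$
queue by inserting expansions of the Poisson distribution into Spitzer's
series. Our Lemma~\ref{lem:normal} is a one-term Edgeworth expansion of a known
type. Its correction term appears in the work of El~Karoui \& Jiao \cite{EJ},
who use Stein's method, and the treatment of absolute moments through
characteristic functions is classical \cite{vonBahr}. Our contribution is the
observation that this expansion, with a crude remainder, already gives
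\eqref{eq:source} for general demand and all $\eta\ge1/2$ at once. All three
lemmas below are proved in full.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:model} introduces the model and Kac's formula, and
Section~\ref{sec:normal} the normal approximation. Section~\ref{sec:main}
completes the proof of the theorem. Sections~\ref{sec:more}
and~\ref{sec:num}, on which the proof does not depend, contain the correction
term, the counterexample for $\eta<1/2$, and a numerical check.

\section{Model description \& Kac's formula}\label{sec:model}

Let $X$, the demand of one source in one period, be a non-negative
integer-valued random variable with mean $\mu$, variance $\sigma^2>0$ and third
central moment $\kappa$. We assume that $\E[X^4]<\infty$. This is weaker than
the assumptions in \cite{thesis}, where $X$ is aperiodic and has a finite
exponential moment. The letters $c$ and $C$ denote positive constants that
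depend only on the law of $X$, and $C$ may change from line to line.

The total demands $A_1,A_2,\ldots$ in successive periods are independent, and
each is a sum of $n$ independent copies of $X$. The congestion evolves as
$Q(j+1)=(Q(j)+A_j-s)^+$. We assume that the overcapacity $\Delta:=s-n\mu$ is
positive. Iterating the recursion shows that the stationary congestion $Q$ is
distributed as $\max_{k\ge0}S_k$, where
\[
S_k=Y_1+\cdots+Y_k,\qquad Y_j=A_j-s,\qquad S_0=0.
\]
We write $\mu_Q=\E[Q]$. The heavy-traffic regime with parameter $\eta>0$ is
\begin{equation}\label{eq:scaling}
\frac{n\mu}{s}=1-\frac{\gamma}{s^\eta},
\qquad\text{that is,}\qquad \Delta=\gamma s^{1-\eta},
\end{equation}
where $s\to\infty$ and $\gamma$ may vary within a compact subset of
$(0,\infty)$.

We include the classical cyclic shift proof of Kac's formula.

\begin{lemma}[Kac \cite{Kac}]\label{lem:kac}
$\displaystyle \mu_Q=\sum_{k=1}^\infty\frac1k\,\E[S_k^+]$.
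\end{lemma}

\begin{proof}
Let $M_k=\max_{0\le j\le k}S_j$. If $S_k\le0$, then $M_k=M_{k-1}$. If $S_k>0$,
then $M_k=Y_1+M'_{k-1}$, where $M'_{k-1}$ is defined like $M_{k-1}$ from the
steps $Y_2,\ldots,Y_k$. A cyclic shift of $Y_1,\ldots,Y_k$ shows that
$(M'_{k-1},S_k)$ and $(M_{k-1},S_k)$ have the same law. Hence
\[
\E[M_k-M_{k-1}]=\E[Y_1;\,S_k>0]=\tfrac1k\,\E[S_k^+],
\]
where the last step uses symmetry in $Y_1,\ldots,Y_k$. Now sum over $k$ and
apply monotone convergence.
\end{proof}

\section{Corrected normal approximation}\label{sec:normal}

Let $Z$ be a standard normal variable, with density $\varphi$, and let $W_m$ be
a sum of $m$ independent copies of $X-\mu$.

\begin{lemma}\label{lem:normal}
For all $m\ge1$ and all real $x$, with $y=x/(\sigma\sqrt m)$,
\[
\Bigl|\,\E[(W_m-x)^+]-\E[(\sigma\sqrt m\,Z-x)^+]
-\frac{\kappa}{6\sigma^2}\,y\,\varphi(y)\Bigr|\le\frac{C}{\sqrt m}.
\]
\end{lemma}

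\begin{proof}
Put $\chi(t)=\E[\ee^{it(X-\mu)}]$, $g(t)=\ee^{-\sigma^2t^2/2}$ and
\[
R_m(t)=\chi(t)^m-g(t)^m\bigl(1-\tfrac16\,im\kappa t^3\bigr).
\]
We apply the identity
$u^+=\frac u2+\frac1\pi\int_0^\infty(1-\cos tu)\,t^{-2}\,\dd t$ to $W_m-x$ and
to $\sigma\sqrt m\,Z-x$, which have the same mean. By Tonelli's theorem, the
difference of the two expectations in the lemma equals
\[
\frac1\pi\int_0^\infty{\rm Re}\bigl[\ee^{-itx}(g^m-\chi^m)\bigr]\frac{\dd t}{t^2}
=\frac{m\kappa}{6\pi}\int_0^\infty t\sin(tx)\,g^m\,\dd t
-\frac1\pi\int_0^\infty{\rm Re}\bigl[\ee^{-itx}R_m\bigr]\frac{\dd t}{t^2}.
\]
The first term on the right is $\kappa\,y\varphi(y)/(6\sigma^2)$, as follows by
differentiating $\int_0^\infty\cos(tx)\,g^m\,\dd t=\pi\varphi(y)/(\sigma\sqrt m)$
with respect to $x$. It remains to show that
\begin{equation}\label{eq:L1}
\int_0^\infty|R_m(t)|\,\frac{\dd t}{t^2}\le\frac{C}{\sqrt m},
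\end{equation}
an inequality in which $x$ no longer appears.

Let $T=\pi/h$, where $h$ is the greatest common divisor of the differences
between possible values of $X$. With $X'$ an independent copy of $X$, we have
$|\chi(t)|^2=\E[\cos t(X-X')]$. This function is even and $2T$-periodic, is less
than $1$ on $(0,T]$, and equals $1-\sigma^2t^2+o(t^2)$ near $0$. So there is a
$c\in(0,\sigma^2/2]$ such that $|\chi(t)|\le\ee^{-ct^2}$ for $|t|\le T$.

On $[0,T]$, Taylor's theorem and $\E[X^4]<\infty$ give $|R_1|\le Ct^4$ and
$|\chi-g|\le Ct^3$. Write
\[
R_m=mg^{m-1}R_1+\bigl[\chi^m-g^m-mg^{m-1}(\chi-g)\bigr].
\]
The bracket is a second-order Taylor remainder of the $m$th power, so its
modulus is at most $m^2|\chi-g|^2\max(|\chi|,g)^{m-2}$. On $(T,\infty)$ we
simply apply the triangle inequality to the definition of $R_m$. Together these
give, for all $t>0$,
\[
|R_m(t)|\le C\,(mt^4+m^2t^6)\,\ee^{-cmt^2}+|\chi(t)|^m\,\mathbf 1_{\{t>T\}}.
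\]
The first term contributes $C/\sqrt m$ to \eqref{eq:L1}, by the substitution
$t=u/\sqrt m$. For the second term, periodicity gives
\[
\int_T^\infty|\chi(t)|^m\,\frac{\dd t}{t^2}
\le\sum_{j=1}^\infty\frac{1}{(2j-1)^2T^2}\int_{-T}^{T}\ee^{-cmt^2}\,\dd t
\le\frac{C}{\sqrt m}.\qedhere
\]
\end{proof}

\section{Heavy-traffic behavior of the mean congestion}\label{sec:main}

\subsection{The Gaussian random walk}

Inserting Lemma~\ref{lem:normal} into Kac's formula produces two series. For
fixed $\Delta>0$ and for $v>0$, they are
\[
H(v):=\sum_{k=1}^\infty\frac1k\,\E\bigl[(\sqrt{kv}\,Z-k\Delta)^+\bigr],
\qquad
J(v):=\sum_{k=1}^\infty\frac{y_k\,\varphi(y_k)}{k},
\qquad y_k:=\Delta\sqrt{k/v}.
\]
Thus $H(v)$ is the mean maximum of a Gaussian random walk with drift $-\Delta$
and variance $v$ per step. Its relation to $G_0$ is known
\cite[Secs.~2.4.2 and 3.3]{thesis}, and we verify it by one differentiation.

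\begin{lemma}\label{lem:gauss}
For all $v>0$, with $b=\Delta/\sqrt{2v}$,
\[
H(v)=\frac{\sqrt{2v}}{\pi}\,G_0(b)=\frac{1}{2\Delta}\int_0^vJ(u)\,\dd u,
\qquad\text{and}\qquad 0\le J(v)\le1.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:term}
\frac1k\,\E\bigl[(\sqrt{kv}\,Z-k\Delta)^+\bigr]
=\frac{\Delta}{\pi}\int_0^\infty\frac{w^2}{1+w^2}\,
\ee^{-k\Delta^2(1+w^2)/(2v)}\,\dd w.
\end{equation}
Both sides tend to $0$ as $v\downarrow0$. Their derivatives with respect to $v$
are
\[
\frac{\E[Z;\,Z>y_k]}{2\sqrt{kv}}
\qquad\text{and}\qquad
\frac{\Delta\,y_k^2}{2\pi v}\int_0^\infty w^2\,\ee^{-y_k^2(1+w^2)/2}\,\dd w,
\]
and both equal $\varphi(y_k)/(2\sqrt{kv})=y_k\varphi(y_k)/(2k\Delta)$. This
proves \eqref{eq:term}. Summing the geometric series in \eqref{eq:term} and
substituting $t=bw$ gives the first formula for $H$. Integrating the common
derivative and summing over $k$ gives the second. All terms are non-negative,
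so sums and integrals may be interchanged. Finally, with $\beta=\Delta/\sqrt v$,
the terms of $J$ decrease in $k$, and hence
\[
J(v)=\sum_{k=1}^\infty\frac{\beta\,\varphi(\beta\sqrt k)}{\sqrt k}
\le\int_0^\infty\frac{\beta\,\varphi(\beta\sqrt u)}{\sqrt u}\,\dd u
=2\int_0^\infty\varphi(y)\,\dd y=1.\qedhere
\]
\end{proof}

\subsection{Leading order behavior}

\begin{theorem}\label{thm:main}
Let $\E[X^4]<\infty$, and let $L(s)$ and $d=d(s)$ be as in
\eqref{eq:source}--\eqref{eq:G0}. Under the scaling \eqref{eq:scaling}, the
following hold.
\begin{enumerate}
\item[\rm(i)] For every $\eta>0$, we have $|\mu_Q-L(s)|\le C$.
\item[\rm(ii)] If $\eta\ge1/2$, then $\mu_Q=L(s)\,(1+O(s^{-\eta}))$. In
particular, \eqref{eq:source} holds.
\item[\rm(iii)] If $\eta<1/2$ and $X$ has a finite exponential moment, then
$\mu_Q\le\exp(-(1-o(1))\,d^2)$.
\end{enumerate}
\end{theorem}

Part (ii) improves on \eqref{eq:source} when $\eta>1$. Part (iii) is the bound
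$\mu_Q=O(\exp(-b^2s^{1-2\eta}))$, for $b^2<\gamma^2\mu/(2\sigma^2)$, that
\cite{thesis} obtains in moderate heavy traffic.

\begin{proof}
(i) Put $v=n\sigma^2$. The variable $S_k$ is distributed as $W_{kn}-k\Delta$.
We apply Lemma~\ref{lem:normal} with $m=kn$ and $x=k\Delta$ to each term of
Lemma~\ref{lem:kac}, and obtain
\begin{equation}\label{eq:key}
\Bigl|\,\mu_Q-H(v)-\frac{\kappa}{6\sigma^2}\,J(v)\Bigr|
\le\sum_{k=1}^\infty\frac{C}{k\sqrt{kn}}\le\frac{C}{\sqrt n}.
\end{equation}
Next put $v_*=s\sigma^2/\mu=v+\Delta\sigma^2/\mu$, so that
$d=\Delta/\sqrt{2v_*}$. By Lemma~\ref{lem:gauss}, $L(s)=H(v_*)$ and
\begin{equation}\label{eq:shift}
0\le L(s)-H(v)=\frac1{2\Delta}\int_v^{v_*}J(u)\,\dd u\le\frac{\sigma^2}{2\mu}.
\end{equation}
Since $0\le J\le1$, we conclude that
\[
|\mu_Q-L(s)|\le\frac{|\kappa|}{6\sigma^2}+\frac{\sigma^2}{2\mu}+\frac{C}{\sqrt n}.
\]

(ii) We restrict the integral defining $G_0(d)$ to $d\le t\le2d$ and use
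$\ee^a-1\le a\ee^a$. This gives
\[
L(s)=\frac{\Delta}{\pi d}\,G_0(d)\ge\frac{\Delta}{2\pi(\ee^{5d^2}-1)}
\ge\frac{\Delta\,\ee^{-5d^2}}{10\pi d^2}
=\frac{\sigma^2\,\ee^{-5d^2}}{5\pi\gamma\mu}\,s^\eta.
\]
For $\eta\ge1/2$ the quantity $d$ is bounded. Hence $1/L(s)=O(s^{-\eta})$, and
the claim follows from (i).

(iii) This is Chernoff's bound. Take
$\theta=\Delta/v_*=\gamma\mu s^{-\eta}/\sigma^2$, which tends to $0$. Since
$v/v_*\to1$,
\[
\ln\E[\ee^{\theta Y_1}]=\tfrac12v\theta^2(1+o(1))-\theta\Delta=-(1+o(1))\,d^2.
\]
By Lemma~\ref{lem:kac} and the inequality $u^+\le\ee^{\theta u}/\theta$, we have
$\mu_Q\le\theta^{-1}\sum_{k\ge1}(\E[\ee^{\theta Y_1}])^k$. The claim follows,
because $d^2$ grows like a power of $s$, whereas $\ln(1/\theta)=O(\ln s)$.
\end{proof}

\section{Further heavy-traffic results}\label{sec:more}

\subsection{Correction term for $\eta\ge1/2$}

For $\eta=1/2$, a correction to $L(s)$ is derived in \cite[Sec.~2.5.1]{thesis}
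in terms of three integrals and four constants that are to be computed from the
law of $X$. Inequality \eqref{eq:key} gives it in closed form for all
$\eta\ge1/2$. As in \cite{thesis}, let
\[
G_1(b):=\int_0^\infty\frac{\ee^{-b^2-t^2}}{1-\ee^{-b^2-t^2}}\,\dd t
=\frac{\sqrt\pi}{2}\sum_{k=1}^\infty\frac{\ee^{-kb^2}}{\sqrt k}.
\]

\begin{corollary}\label{cor:corr}
If $\E[X^4]<\infty$ and $\eta\ge1/2$, then
\[
\mu_Q=L(s)+\frac1\pi\Bigl(\frac{\kappa}{3\sigma^2}-\frac{\sigma^2}{\mu}\Bigr)\,
d\,G_1(d)+O(s^{-1/2}).
\]
\end{corollary}

\begin{proof}
Termwise differentiation and the bound $|1-y^2|\varphi(y)\le C\varphi(y/2)$ give
$|uJ'(u)|\le CJ(4u)\le C$. Hence $J$ varies by at most
$C\ln(v_*/v)=O(s^{-\eta})$ on $[v,v_*]$. In \eqref{eq:key} and
\eqref{eq:shift} we may therefore replace $J$ by
$J(v_*)=\frac2\pi\,d\,G_1(d)$, at a cost of $O(s^{-\eta})$.
\end{proof}

\subsection{A counterexample for $\eta<1/2$}

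\begin{proposition}\label{prop:counter}
Let $X$ be Poisson with mean $1$, and let $0<\eta<1/2$. Then for all large $s$,
\[
\mu_Q\le\exp\bigl(-\tfrac14\gamma^3s^{1-3\eta}\bigr)\,L(s).
\]
Consequently $s^\eta\,(1-\mu_Q/L(s))\to\infty$, and \eqref{eq:source} fails.
\end{proposition}

\begin{proof}
Put $\eps=\gamma s^{-\eta}$ and $m=ks$, and take $s$ so large that
$s\eps^2\ge24$. The function $\lambda\mapsto\E[({\rm Pois}(\lambda)-m)^+]$ and
its first derivative vanish at $0$, and its second derivative is
$\ee^{-\lambda}\lambda^{m-1}/(m-1)!$. Integrating twice up to $kn=m(1-\eps)$ and
substituting $\lambda=m(1-u)$ gives
\[
\E[S_k^+]=\frac{m^{m+2}\ee^{-m}}{m!}
\int_\eps^1(u-\eps)\,\ee^{mu}(1-u)^{m-1}\,\dd u.
\]
By Stirling's inequality, the prefactor is at most $m^{3/2}/\sqrt{2\pi}$. For
$\eps\le u<1$ we have $mu^2\ge24$, and so
\[
mu+(m-1)\ln(1-u)\le-\tfrac12mu^2-\tfrac13mu^3+2u
\le-\tfrac12mu^2-\tfrac14s\eps^3.
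\]
Therefore
\[
\E[S_k^+]\le\ee^{-s\eps^3/4}\,\frac{m^{3/2}}{\sqrt{2\pi}}
\int_\eps^\infty(u-\eps)\,\ee^{-mu^2/2}\,\dd u
=\ee^{-s\eps^3/4}\,\E\bigl[(\sqrt{ks}\,Z-k\Delta)^+\bigr].
\]
Divide by $k$ and sum, noting that $v_*=s$ and hence $L(s)=H(s)$. The last
assertion follows from $1-\ee^{-a}\ge\frac12\min(1,a)$ for $a\ge0$, together
with $s^{1-2\eta}\to\infty$.
\end{proof}

\section{Numerical example}\label{sec:num}

Let $X$ be Poisson with mean $1$, so that $\mu=\sigma^2=\kappa=1$.
Corollary~\ref{cor:corr} then reads
\[
L(s)-\mu_Q=D+O(s^{-1/2}),\qquad D:=\frac{2}{3\pi}\,d\,G_1(d).
\]
For $\eta=1/2$ this is the Poisson correction found in
\cite[Sec.~2.6.1]{thesis}. For larger $\eta$, Table~\ref{tab} compares $D$ with
the differences $L(s)-\mu_Q$ computed from \cite[Table~2.3]{thesis}. The
remaining gap shrinks by a factor of about three when $s$ grows tenfold, in
line with the error term $O(s^{-1/2})$.

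\begin{table}[h]
\centering
\begin{tabular}{|r|cc|cc|cc|}
\cline{2-7}
\multicolumn{1}{c|}{} & \multicolumn{2}{c|}{$\eta=0.6$}
& \multicolumn{2}{c|}{$\eta=0.75$} & \multicolumn{2}{c|}{$\eta=0.9$}\\
\hline
$s$ & $L(s)-\mu_Q$ & $D$ & $L(s)-\mu_Q$ & $D$ & $L(s)-\mu_Q$ & $D$\\
\hline
10   & 0.344 & 0.318 & 0.348 & 0.322 & 0.352 & 0.326\\
100  & 0.329 & 0.321 & 0.336 & 0.327 & 0.339 & 0.330\\
1000 & 0.326 & 0.324 & 0.333 & 0.330 & 0.335 & 0.332\\
\hline
\end{tabular}
\caption{Actual and predicted error of $L(s)$ for Poisson demand with
$\gamma=0.1$.}\label{tab}
\end{table}

\end{document}
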